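\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\G}{\mathcal G}
\newcommand{\w}{\mathbf w}
\newcommand{\Teich}{\mathcal T}
\newcommand{\weil}{{\mathrm{WP}}}
\newcommand{\isom}{\mathfrak{isom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Wolpert's formula for balanced geodesic graphs]{A direct proof of Wolpert's formula for balanced geodesic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fillastre and Seppi extended Wolpert's cosine formula for the Weil--Petersson symplectic form from simple closed geodesics to balanced geodesic graphs. Their proof uses Goldman's theorem and de Rham cohomology with values in a flat bundle. We obtain their formula, including the non-transverse case, directly from the definition of the Weil--Petersson form. Two integrations by parts lead from the surface to the edges and from the edges to the vertices, where the balance condition gives the result.
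\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, and let $h$ be a hyperbolic metric on $S$. Twisting to the left along a simple closed geodesic $c$ defines a tangent vector $t_c$ to the Teichm\"uller space $\Teich(S)$ at $[h]$. Wolpert \cite{Wol81,Wol83} proved that the Weil--Petersson symplectic form satisfies
\begin{equation}\label{eq wolpert}
\omega_\weil(t_c,t_{c'})=\frac12\sum_{p\in c\cap c'}\cos\theta_p~,
\end{equation}
where $\theta_p$ is the counterclockwise angle from $c$ to $c'$ at $p$. This note gives a short proof of the generalization of \eqref{eq wolpert} found by Fillastre and Seppi \cite{FS}.

\subsection*{Balanced geodesic graphs}

A \emph{balanced geodesic graph} $(\G,\w)$ is a finite graph embedded in $(S,h)$, with geodesic edges $e$ carrying real weights $w_e$, such that
\begin{equation}\label{eq balance}
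\sum_{e\ni q}w_ev_e=0\qquad\text{at every vertex }q~.
\end{equation}
Here $v_e$ is the unit vector at $q$ pointing into $e$, and a loop at $q$ contributes two terms. Adding up the weighted infinitesimal translations along the edges crossed by a path produces a cocycle, hence a vector $t_{(\G,\w)}\in T_{[h]}\Teich(S)$; see Section \ref{sec graphs}. For a simple closed geodesic $c$ of weight $1$, this vector is $t_c$.

\subsection*{Main result}

\begin{theorem*}[Fillastre--Seppi]
For any balanced geodesic graphs $(\G,\w)$ and $(\G',\w')$ on $(S,h)$,
$$\omega_\weil(t_{(\G,\w)},t_{(\G',\w')})=\frac12\sum_{p\in e\cap e'}w_ew'_{e'}\cos\theta_p~.$$
The sum runs over the crossings of an edge $e$ of $\G$ with an edge $e'$ of $\G'$, and $\theta_p$ is the angle from $e$ to $e'$. If the graphs are not transverse, the crossings are counted after any small isotopy which makes them transverse, and the angles are measured between the original edges.
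\end{theorem*}

The last convention is spelled out in Section \ref{sec proof}.

The idea of the proof is that $t_{(\G,\w)}$ is described by two vector fields on the universal cover. One is smooth and comes from the Beltrami equation. The other is piecewise Killing and jumps along the graph. Their difference descends to $S$. For the first graph, Stokes' theorem applied to this difference writes $\omega_\weil$ as an integral over the edges. The integrand is a derivative, so only the values of the smooth field of $\G'$ at the vertices of $\G$ remain. By \eqref{eq balance} we may replace that field by the piecewise Killing one, whose jumps give the cosines.

\subsection*{Earlier work}

The proof in \cite{FS}, which Ablondi \cite{Abl} presents in simplified form for closed geodesics, starts from Goldman's theorem \cite{Gol} that $\omega_\weil$ is a cup product. It passes from group cohomology to twisted de Rham cohomology, constructs closed forms near the edges, extends them over the vertices, and integrates their wedge product. None of these steps is needed here, and \eqref{eq wolpert} is not assumed. We only use the description of $T_{[h]}\Teich(S)$ recalled in Section \ref{sec teich}.

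The plan of the argument is Wolpert's original one: a duality between twists and lengths \cite{Wol82}, followed by a cosine formula for the variation of length \cite{Wol81,Ker}. For a closed geodesic, the line integral \eqref{eq edges} below appears in Axelsson--Schumacher \cite{AS}; see also \cite{Wol82}. For convex cellulations with positive weights, a twist--length duality corresponding to \eqref{eq duality} was proved by Fillastre and Prosanov \cite{FP}. Lemma \ref{lemma ahlfors} is a classical result of Ahlfors \cite{Ahl}, for which we include the usual maximum principle argument. Equivariant and piecewise Killing vector fields are used as in Danciger--Gu\'eritaud--Kassel \cite{DGK1,DGK2}, who follow Thurston's description of earthquakes. Our contribution is to observe that comparing the two vector fields gives both halves of Wolpert's plan in a few lines, for arbitrary balanced graphs in arbitrary position.

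\section{Tangent vectors and the Weil--Petersson form}\label{sec teich}

This section fixes notation and recalls standard definitions; see \cite[Chapters 4 and 7]{IT}. Write $(S,h)=\Hyp/\Gamma$, where $\Hyp=\{z=x+iy:y>0\}$ has the metric $h=|dz|^2/y^2$. We regard vector fields on $\Hyp$ as complex-valued functions. The Lie algebra $\isom(\Hyp)$ consists of the Killing fields. These are holomorphic, and the adjoint action of $\gamma\in\Gamma$ is the push-forward $\gamma_*$.

\subsection*{Weil--Petersson form}

Every $t\in T_{[h]}\Teich(S)$ is represented by a unique \emph{harmonic Beltrami differential} $\mu=y^2\overline\phi$, where $\phi\,dz^2$ is a holomorphic quadratic differential on $S$. If $\mu$ and $\mu'$ represent $t$ and $t'$ in this way, then by definition
\begin{equation}\label{eq wp}
\omega_\weil(t,t')=\Re\int_S i\mu\,\overline{\mu'}\;\frac{dx\,dy}{y^2}~.
\end{equation}
Conventions for $\omega_\weil$ differ by constant factors. As the proof will show, \eqref{eq wp} is the one for which Wolpert's formula takes the form \eqref{eq wolpert}, as it does in \cite{FS}.

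\subsection*{Cocycles and equivariant vector fields}

Holonomy identifies $T_{[h]}\Teich(S)$ with $H^1(\Gamma,\isom(\Hyp))$: a path of representations $\rho_r$ starting at the inclusion of $\Gamma$ gives the cocycle $\tau(\gamma)=\frac{d}{dr}\big|_{r=0}\rho_r(\gamma)\gamma^{-1}$. A vector field $V$, defined on a $\Gamma$-invariant subset of $\Hyp$, is called \emph{$\tau$-equivariant} if
$$V-\gamma_*V=\tau(\gamma)\qquad\text{for all }\gamma\in\Gamma~.$$
The difference of two $\tau$-equivariant fields is $\Gamma$-invariant.

The two descriptions of a tangent vector are related as follows:
\begin{itemize}
\item[$(*)$] \emph{If the harmonic Beltrami differential $\mu$ and the cocycle $\tau$ represent the same tangent vector, then there is a smooth $\tau$-equivariant field $V$ on $\Hyp$ with $V_{\bar z}=\mu$.}
\end{itemize}
Indeed, the path in $\Teich(S)$ defined by $r\mu$ has holonomy $\rho_r(\gamma)=F_r\gamma F_r^{-1}$, where $F_r$ is the quasiconformal homeomorphism of $\Hyp$ which solves $F_{\bar z}=r\mu F_z$ and fixes $0,1,\infty$. By \cite{AB}, the derivative $V=\frac{d}{dr}\big|_{r=0}F_r$ exists and solves $V_{\bar z}=\mu$, so it is smooth. Differentiating $\rho_r(\gamma)\gamma^{-1}=F_r\circ(\gamma F_r^{-1}\gamma^{-1})$ gives the cocycle $V-\gamma_*V$. This differs from $\tau$ by a coboundary, which we remove by adding a Killing field to $V$.

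\section{Vector fields along geodesics}

Let $e$ be an oriented geodesic segment in $\Hyp$ from $e^-$ to $e^+$, with arclength $s$ and unit tangent $v=dz/ds$. For a vector field $V$ defined at least at $e^-$ and $e^+$, set
$$\delta_e(V)=h(V,v)\big|_{e^+}-h(V,v)\big|_{e^-}~.$$
This is the variation of the length of $e$ when its endpoints move along $V$. If $V$ is smooth and $\mathcal L$ denotes the Lie derivative, then
\begin{equation}\label{eq derivative}
\frac{d}{ds}h(V,v)=h(\nabla_vV,v)=\frac12(\mathcal L_Vh)(v,v)~.
\end{equation}
In particular, \emph{if $V$ is a Killing field, then $h(V,v)$ is constant along $e$.}

\begin{lemma}[Ahlfors]\label{lemma ahlfors}
Let $V$ be a smooth $\tau$-equivariant field with $V_{\bar z}=y^2\overline\phi$, where $\phi\,dz^2$ is a holomorphic quadratic differential on $S$. Then $\frac12\mathcal L_Vh=\Re(\phi\,dz^2)$. Consequently,
$$\delta_e(V)=\Re\int_e\phi\,v^2\,ds~.$$
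\end{lemma}

\begin{proof}
Put $D=V_z+iV/y$. Differentiating $|dz|^2/y^2$ along $V$ gives
$$\frac12\mathcal L_Vh=\frac{\Re(dV\,d\bar z)}{y^2}-\frac{\Im V}{y}\,h=(\Re D)\,h+\Re(\phi\,dz^2)~.$$
Since $V-\gamma_*V$ is Killing, $\mathcal L_Vh$ is $\Gamma$-invariant, so $\Re D$ is a function on $S$. From $y_{\bar z}=-y_z=i/2$ we get
$$D_{\bar z}=-iy\overline\phi+iy\overline\phi+\frac{V}{2y^2}=\frac{V}{2y^2}~,\qquad D_{z\bar z}=\frac{V_z}{2y^2}+\frac{iV}{2y^3}=\frac{D}{2y^2}~.$$
Thus $\Delta\Re D=2\Re D$, where $\Delta=4y^2\partial_z\partial_{\bar z}$. As $S$ is closed, $\Re D=0$ by the maximum principle. The last assertion follows by integrating \eqref{eq derivative}.
\end{proof}

\section{Balanced geodesic graphs and piecewise Killing fields}\label{sec graphs}

We now recall the definition of $t_{(\G,\w)}$ from \cite{FS}, and check that it makes sense. Let $\widetilde\G\subset\Hyp$ be the lift of $\G$, with the lifted weights. For an oriented edge $e$ of $\widetilde\G$, let $T_e$ be the Killing field which translates along $e$ with unit speed, so that $T_e=v$ on $e$. Fix $z_0\notin\widetilde\G$. For $z\notin\widetilde\G$, define the Killing field
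\begin{equation}\label{eq K}
K[z]=\sum w_eT_e~.
\end{equation}
The sum runs over the crossings with $\widetilde\G$ of a transverse path from $z_0$ to $z$ which avoids the vertices. At each crossing, the edge is oriented towards the left of the path.

To see that $K[z]$ does not depend on the path, note that the sum along a loop is a combination of algebraic intersection numbers with the edges. It therefore depends only on the homology class of the loop in the complement of the vertices, and it suffices to consider a small clockwise circle around a vertex $q$. All edges are then oriented away from $q$. In the disc model centred at $q$ we have $T_e(\zeta)=v_e-\overline{v_e}\,\zeta^2$, so the sum vanishes by \eqref{eq balance}.

Set $\tau(\gamma)=K[\gamma z_0]$. Going from $z_0$ to $\gamma z$ through $\gamma z_0$ gives
\begin{equation}\label{eq equivariance}
K[\gamma z]=\tau(\gamma)+\gamma_*K[z]~.
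\end{equation}
In particular $\tau$ is a cocycle, and $t_{(\G,\w)}$ is by definition its class.

By \eqref{eq equivariance}, the piecewise Killing field $U(z)=K[z](z)$ on $\Hyp\setminus\widetilde\G$ is $\tau$-equivariant. By \eqref{eq K}, its limits from the two sides of an oriented edge $e$ satisfy
\begin{equation}\label{eq jump}
U_{\mathrm{right}}-U_{\mathrm{left}}=w_ev~.
\end{equation}

\section{Proof of the formula}\label{sec proof}

\subsection*{Crossings and angles}

Let $f:S\to S$ be the end of a small isotopy such that $f(\G)$ is \emph{transverse} to $\G'$: the two graphs meet in finitely many crossings, none of which is a vertex of either. If $\G$ is already transverse to $\G'$, one may take $f=\mathrm{id}$. Moving $\G'$ instead of $\G$ amounts to using the inverse isotopy.

We also write $f$ for the end of the lifted isotopy of $\Hyp$, which commutes with $\Gamma$. By compactness of $S$, the distances between disjoint edges $e$ of $\widetilde\G$ and $e'$ of $\widetilde\G'$ have a positive lower bound. \emph{Small} means that $f$ moves points by less than this bound. Hence, if $f(e)$ crosses $e'$ at $p$, then $e$ meets $e'$. Orient $e$ arbitrarily, and orient $e'$ towards the left of $f(e)$ at $p$. Then $\theta_p\in[0,\pi]$ is the angle between the oriented segments $e$ and $e'$ at a common point. It depends only on the image of $p$ in $S$. For $f=\mathrm{id}$ it is the counterclockwise angle from $e$ to $e'$.

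\subsection*{The computation}

With these conventions, the statement to be proved is the following.

\begin{theorem*}
Let $(\G,\w)$ and $(\G',\w')$ be balanced geodesic graphs on $(S,h)$, and let $f$ be as above. Then
$$\omega_\weil(t_{(\G,\w)},t_{(\G',\w')})=\frac12\sum_{p\in f(e)\cap e'}w_ew'_{e'}\cos\theta_p~,$$
where the sum runs over the crossings of $f(\G)$ and $\G'$ in $S$.
\end{theorem*}

\begin{proof}
Let $K,\tau,U$ be associated with $(\G,\w)$ as in Section \ref{sec graphs}. Let $\mu$ be the harmonic Beltrami differential of $t=t_{(\G,\w)}$, and let $V$ be given by $(*)$. Primes denote the same objects for $(\G',\w')$, and we write $\mu'=y^2\overline\phi$. In sums over $e$, we take one oriented lift of each edge of $\G$.

\smallskip
\emph{Step 1: from the surface to the edges.} The field $V-U$ is $\Gamma$-invariant, so $\phi\,(V-U)\,dz$ is a $1$-form on $S\setminus\G$. Since $\phi$ and $U$ are holomorphic off the graph, its differential is $2i\mu\phi\,dx\wedge dy$. Triangulate $S$ with $\G$ in the $1$-skeleton. On each triangle the form is smooth up to the boundary, so Stokes' theorem applies. The sides not contained in $\G$ cancel. Along an edge $e$, the value of $V-U$ on the left exceeds its value on the right by $w_ev$, by \eqref{eq jump}. Hence
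\begin{equation}\label{eq edges}
2i\int_S\mu\phi\,dx\,dy=\sum_ew_e\int_e\phi\,v^2\,ds~.
\end{equation}

\smallskip
\emph{Step 2: from the edges to the vertices.} Take real parts in \eqref{eq edges}. By \eqref{eq wp} and Lemma \ref{lemma ahlfors},
\begin{equation}\label{eq duality}
2\,\omega_\weil(t,t')=\sum_ew_e\,\delta_e(V')~.
\end{equation}
In this formula, $V'$ can be replaced by \emph{any} $\tau'$-equivariant field $Y$ defined on the vertices of $\widetilde\G$. Indeed, $Z=V'-Y$ is $\Gamma$-invariant, so we may group terms by the vertices $q$ of $\G$ and use \eqref{eq balance}:
$$\sum_ew_e\,\delta_e(Z)=-\sum_qh\Big(Z(q),\sum_{e\ni q}w_ev_e\Big)=0~.$$

\smallskip
\emph{Step 3: the cosines.} Choose $Y(q)=K'[f(q)](q)$, which is simply $U'(q)$ when $f=\mathrm{id}$. It is $\tau'$-equivariant by \eqref{eq equivariance}, because $f$ commutes with $\Gamma$. Recall that the component of a Killing field along $e$ is constant. Applying \eqref{eq K} to the path $f(e)$, we obtain
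$$\delta_e(Y)=h\big(K'[f(e^+)]-K'[f(e^-)],\,v\big)=\sum_{p\in f(e)\cap\widetilde\G'}w'_{e'}\,h(T_{e'},v)~,$$
where $e'$ is the edge through $p$, oriented towards the left of $f(e)$. Evaluate the constant $h(T_{e'},v)$ at a common point of $e$ and $e'$. There $T_{e'}$ is the unit tangent of $e'$, so the constant is $\cos\theta_p$. Substituting in \eqref{eq duality} proves the theorem.
\end{proof}

\end{document}
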